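# The localization game is EXPTIME-complete, even with one cop

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the computational complexity of the localization game and of its $k$-visibility version for every $k\ge1$. Deciding whether one cop can locate the robber is EXPTIME-complete. Indeed, it is EXPTIME-hard to distinguish $n$-vertex graphs of localization number $1$ from those of localization number at least $n^{1/7}$. For every visibility $k\geq 1$, deciding whether a certain fixed number of cops win is EXPTIME-complete and takes time $2^{\Theta(n)}$, even on graphs of diameter two and bounded pathwidth. The maximum capture time is also $2^{\Theta(n)}$, which disproves the Localization Capture Time Conjecture.

## 1. Introduction

In the *localization game*, an invisible robber walks on a connected graph $G$. In each round he moves along an edge or stays put. Then $c$ cops probe any $c$ vertices and learn their distances to him. The cops win when the answers so far determine his current position.

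The least $c$ for which the cops can force a win is the *localization number* $\zeta(G)$. The number of rounds that $c$ cops need is $\operatorname{capt}_c(G)$, and $\operatorname{capt}(G)=\operatorname{capt}_{\zeta(G)}(G)$ is the *capture time*. The game goes back to Seager [16] and Carraher et al. [9] for one cop, and to [8, 13] for several.

In the *$k$-visibility* game of Bonato, Marbach, Marcoux and Nir [6] (see [7] for $k=1$), all distances above $k$ give the same answer. The corresponding parameter is $\zeta_k(G)$. On graphs of diameter two, this is the ordinary game for every $k\ge1$.

### Previous results

- Bosek et al. [8] proved that deciding $\zeta(G)\le c$ is NP-hard when $c$ is part of the input, even for diameter two. They also proved that $\zeta(G)$ is at most the pathwidth of $G$. To my knowledge, no stronger hardness was known, and none for a fixed number of cops. The trees with $\zeta=1$ were characterized by Seager [17].
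- Behague, Bonato, Huggan, Marbach and Pittman [3] posed the *Localization Capture Time Conjecture*: $\operatorname{capt}(G)=O(n)$ for all $n$-vertex graphs. They proved it for several classes, including trees and graphs whose localization number equals their pathwidth. I know of no earlier superlinear example.
- In the zero-visibility search game [5], the searchers learn nothing until they win. There, shortest strategies can have superpolynomial length [1]. Ben-Ameur and Maddaloni [4] recently proved that game PSPACE-complete when the number of searchers is part of the input.
- Classical Cops and Robbers is EXPTIME-complete [14], but is solvable in polynomial time for each fixed number of cops.

### New results

Throughout, $n$ denotes the order of the graph under discussion.

**Theorem 1.** *There are constants $c,w$ and $\varepsilon>0$ for which the following hold. Let $\mathcal C$ be the class of graphs of diameter two and pathwidth at most $w$.*

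1. *Deciding whether $\zeta(G)\le c$ for $G\in\mathcal C$ is EXPTIME-complete. It can be done in deterministic time $2^{O(n)}$, but not in time $O(2^{\varepsilon n})$.*
2. *For every large $n$, some $G\in\mathcal C$ with at most $n$ vertices has $\operatorname{capt}(G)\ge2^{\varepsilon n}$. Hence the maximum capture time of graphs with at most $n$ vertices is $2^{\Theta(n)}$.*

*Both statements also hold for the $k$-visibility game, for every $k\ge1$.*

**Theorem 2.**

1. *It is EXPTIME-hard to distinguish $\zeta(G)=1$ from $\zeta(G)\ge n^{1/7}$, even for bipartite graphs. In particular, deciding $\zeta(G)\le c$ is EXPTIME-complete for every fixed $c\ge1$.*
2. *For every $k\ge1$, it is EXPTIME-hard to distinguish $\zeta_k(G)\le4\log_2n$ from $\zeta_k(G)\ge n^{1/7}$, even for graphs of diameter two.*
3. *There are infinitely many graphs with $\zeta(G)=1$ on which even $n^{1/7}$ cops need at least $2^{n^{1/123}}$ rounds.*

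Since $\mathrm P\ne\mathrm{EXPTIME}$, it follows unconditionally that no polynomial-time algorithm recognizes the graphs with $\zeta=1$. Nor does any approximate $\zeta$, or $\zeta_k$ with $k\geq1$, within a factor $n^{1/8}$.

### Methods

Both reductions use the set of possible robber positions as the memory of a computation. This idea comes from Reif's work on games of incomplete information [15]. The difficulty here is that the robber may start anywhere, wait, walk backwards, or enter the gadgets meant for the cops.

Section 3 proves Theorem 1 by a simulation of linear size. As in [4, 14], a clique in which the robber can take refuge restricts the cops' moves.

Sections 4 and 5 prove Theorem 2 and are independent of Section 3. They use tools from interactive proofs: low-degree extensions of exponential computations [2, 12], degree reduction [18, 19], and the checking of a stream of configurations by a small verifier with private randomness [11].

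## 2. Preliminaries

A *lazy walk* is a sequence of vertices in which consecutive terms are equal or adjacent. We write $N[X]$ for the closed neighbourhood of $X$.

The cops' knowledge is a *candidate set* $X$, initially $V(G)$. The probes of a round partition $N[X]$ into classes with equal answers, and the class containing the robber is the new candidate set. Every finite sequence of classes obtained in this way is produced by some lazy walk. The cops win when the candidate set is a singleton.

This is a reachability game on the subsets of $V(G)$. It can therefore be solved in time $2^{O(n)}$, and cops who can win can do so within $2^n$ rounds. The same holds with limited visibility. By König's lemma, a strategy that eventually locates the robber on every infinite lazy walk wins in bounded time.

Let $G^{1/m}$ be obtained by replacing every edge of $G$ by a path of length $m$. Besides the time hierarchy theorem, we use two published results.

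**Theorem A** (Chandra, Kozen and Stockmeyer [10]). *The languages accepted by alternating Turing machines in linear space are exactly those in $\mathrm E=\mathrm{DTIME}(2^{O(n)})$.*

**Theorem B** (Haslegrave, Johnson and Koch [13]). *If $\zeta(G)\le c$ and $m\ge2c+2$, then $\zeta(G^{1/m})=1$.*

## 3. Diameter two and bounded pathwidth

### 3.1 Queue games

A *queue game* has a finite alphabet $\Sigma$, a finite state set $\Gamma$, an initial state $\gamma_0$, and a set of *rules* in $\Gamma\times\Sigma\times\{0,1\}\times\Gamma\times\Sigma$. A configuration is a pair $(\gamma,w)$ with $w\in\Sigma^\ell$.

In each move, Stopper names a *command* $\alpha\in\{0,1\}$. Runner then chooses a rule $(\gamma,w_1,\alpha,\gamma',b)$, and the configuration becomes $(\gamma',w_2\cdots w_\ell b)$. Play ends if no rule applies. The *value* of a configuration is the number of moves that Runner can guarantee, possibly $\infty$.

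**Lemma 3.** *For every $L\in\mathrm E$ there is a queue game in which $(\gamma_0,y\#)$ has finite value if and only if $y\in L$. Here $\#$ is an end marker.*

*Proof.* By Theorem A and tape compression, $L$ is accepted by a one-tape alternating machine that never passes its end markers and has two choices at each step. Regard the tape as cyclic, and write the machine's state in the scanned cell.

Keep one tape cell in the finite control, initially the left end marker, and keep the others in the queue. As the queue rotates, the control sees and can rewrite a window of two adjacent cells travelling around the tape.

When the window finds the head, a transition is chosen and stored in the control. Stopper's command chooses it in an existential state, and Runner chooses it in a universal state. It is carried out when the window covers the two affected cells. All other moves are forced and ignore the command. After acceptance no rule applies, and after rejection the queue rotates forever. Thus Stopper can end the play exactly when the machine accepts. ∎

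Fix a queue game and a word $x\in\Sigma^\ell$ with $\ell\ge3$. Let $T$ be the value of $(\gamma_0,x)$. Constants in this section depend on the queue game but not on $x$.

### 3.2 An intermediate board game

Let $Q=\{1,2,4\}\subset\mathbb Z_7$. Then $Q\cap(-Q)=\varnothing$, and any two translates of $Q$ intersect. A *node* is a tuple
$$\pi=(\gamma,a,b,\alpha,\lambda)\in\Gamma\times\Sigma\times\Sigma\times\{0,1,\mathrm{reset}\}\times\mathbb Z_7 .$$
Its entries are a state, the front symbol, the last symbol written, a command, and a *label*.

There is an arc from $\pi$ to $\pi'=(\gamma',a',b',\alpha',\lambda')$ if $\lambda'\in\lambda+Q$ and one of the following holds:

- $(\gamma,a,\alpha',\gamma',b')$ is a rule (a *rule arc*);
- $\alpha'=\mathrm{reset}$ and $(\gamma',a',b')=(\gamma_0,x_1,x_\ell)$ (a *reset arc*).

There are no loops and no pairs of opposite arcs.

We define an undirected graph $F$ with one *cell* $V_\pi$ for each node. A cell has $\ell$ *slots*. Slot $1$ consists of two vertices $h_\pi,f_\pi$. For $2\le i\le\ell$, slot $i$ consists of the vertices $(\pi,i,e)$ with $e\in\Sigma$. Each arc $\pi\to\pi'$ contributes the following edges, where $2\le i<\ell$ and $e\in\Sigma$.

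- Each of $h_\pi,f_\pi$ is joined to both $h_{\pi'}$ and $(\pi',\ell,b')$.
- For a rule arc, $(\pi,2,a')$ is joined to $f_{\pi'}$, and $(\pi,i+1,e)$ to $(\pi',i,e)$.
- For a reset arc, $(\pi,2,e)$ is joined to $f_{\pi'}$, and $(\pi,i+1,e)$ to $(\pi',i,x_i)$.

In the *board game*, the robber follows a lazy walk in $F$. In each round the cops choose a *mode* $(\alpha,\mu)\in\{0,1,\mathrm{reset}\}\times\mathbb Z_7$. A cell is *open* if its command is $\alpha$ and its label is in $\mu+Q$. Otherwise it is *closed*. The cops then *mark*

- exactly one of $h_\pi,f_\pi$ in every cell, and
- in every closed cell, for each $e\in\Sigma$, at most one vertex of the form $(\pi,i,e)$.

They learn the robber's cell, and they learn his position if it is marked. They win when they can deduce his position.

A set $R\subseteq V_\pi$ *represents* $(\gamma,w)$ if $\pi$ has state $\gamma$ and front symbol $w_1$, and $R$ consists of one of $h_\pi,f_\pi$ together with all $(\pi,i,w_i)$ for $2\le i\le\ell$.

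**Lemma 4.**

1. *Let $0\le t<T$, and let $R$ represent a configuration of value at least $t+1$. For every mode and marking, there is a cell in which the unmarked part of $N_F[R]$ represents a configuration of value at least $t$.*
2. *If $T<\infty$, the cops win the board game.*

*Proof.* (1) Let $R\subseteq V_\pi$ represent $(\gamma,w)$, let $\lambda$ be the label of $\pi$, and let the mode be $(\alpha,\mu)$. Choose $\lambda'\in(\lambda+Q)\cap(\mu+Q)$.

If $\alpha=\mathrm{reset}$, put $\pi'=(\gamma_0,x_1,x_\ell,\mathrm{reset},\lambda')$. Otherwise take a rule $(\gamma,w_1,\alpha,\gamma',b)$ leading to value at least $t$, and put $\pi'=(\gamma',w_2,b,\alpha,\lambda')$.

In both cases $\pi\to\pi'$, and $V_{\pi'}$ is open. The set $N_F[R]\cap V_{\pi'}$ consists of both $h_{\pi'},f_{\pi'}$ and the vertices spelling positions $2,\dots,\ell$ of the new word, which is $x$ or $w_2\cdots w_\ell b$. Only one of $h_{\pi'},f_{\pi'}$ is marked.

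(2) Play the first round arbitrarily. From then on, as long as the robber is not located, the candidate set $X$ lies in one cell $V_\pi$ and contains at most one of $h_\pi,f_\pi$. Its *weight* is the number of slots it meets.

The cops choose the mode $(\alpha,\lambda)$, where $\lambda$ is the label of $\pi$ and $\alpha$ is specified below. This closes $V_\pi$ and every $V_{\pi'}$ with $\pi'\to\pi$. In each cell $V_{\pi'}$ they mark as follows.

- They mark $f_{\pi'}$ if $\pi\to\pi'$ and $X$ misses slot $1$. Otherwise they mark $h_{\pi'}$. Let $Y$ be $N_F[X]\cap V_{\pi'}$ with this vertex removed.
- If the cell is closed and $Y$ meets a slot $i\ge2$, they also mark the whole of one such slot.

The weight of $Y$ is at most that of $X$. If $Y\neq\varnothing$, there are three cases.

- If $\pi'=\pi$, then $Y\subseteq X$.
- If $\pi'\to\pi$, then each slot $i\geq 2$ of $V_\pi$ has neighbours in at most one slot of $V_{\pi'}$. The same holds for each of $h_\pi,f_\pi$, and $X$ contains at most one of these.
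- If $\pi\to\pi'$, then $h_{\pi'}\notin Y$. Hence $Y$ meets slot $i$ only if $X$ meets slot $i+1$, with indices modulo $\ell$. Moreover, if $X$ misses slot $1$, then so does $Y$.

So the weight never increases. In any round in which the robber is in a closed cell, either the weight decreases or he is located.

Suppose he is never located. Eventually the weight is constant. From then on he only moves forward along arcs, and the set of occupied slots rotates by one in each round. If the weight were less than $\ell$, then at some point slot $1$ would be empty and slot $2$ occupied, and the weight would drop. Hence the weight is $\ell$ after every round. In particular, every move after the first round follows an arc into an open cell.

The cops use the command reset in round $2$. After that round, $X$ represents $(\gamma_0,x)$. Suppose $X$ represents $(\gamma,w)$ and the next command is $\alpha\in\{0,1\}$. Then the robber follows a rule arc for that command. To keep slot $1$ occupied he needs $a'=w_2$, so the new candidate set represents the next configuration of the queue game. Taking the commands from Stopper's winning strategy gives a contradiction. ∎

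### 3.3 Enforcing the board game with distance probes

We extend $F$ to a graph $G$. Add

- a *selector* $\hat v$ joined to $v$, for each $v\in V(F)$;
- an *idle vertex* $o_{\pi,e}$ for each node $\pi$ and symbol $e$;
- a *mode vertex* for each of the 21 modes;
- *guards* $g_1,\dots,g_r$, where $r$ is a large constant.

Partition these new vertices into the following *groups*: the sets $\{\hat h_\pi,\hat f_\pi\}$, the sets
$$\{o_{\pi,e}\}\cup\{\hat v: v=(\pi,i,e),\ 2\le i\le\ell\},$$
the set of all mode vertices, and the singletons $\{g_i\}$. Let $c$ be the number of groups. It is a constant.

The list of *constraints* contains two copies of every group and, for all $\pi$ and $e$, the set
$$C_{\pi,e}=\{o_{\pi,e}\}\cup\{\text{mode vertices whose mode closes }V_\pi\}.$$
For each entry $C$ of this list, add a *pair* of vertices $p_C,p'_C$. Make the set of all pair vertices a clique, and join it completely to $V(F)$. If $C=\{g_i\}$, call the pair a *guard pair*. Otherwise join $p_C$ to every vertex of $C$.

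To attach the guards, call each of the following sets a *block*:

- a cell, or the set of selectors of a cell;
- a pair that is not a guard pair;
- a single idle vertex, mode vertex, or vertex of a guard pair.

Give the blocks distinct codes in $\{0,1\}^r\setminus\{(1,\dots,1)\}$ so that, in each pair belonging to $\{g_i\}$, the two codes differ exactly in coordinate $i$. For large $r$ this can be done greedily: there are $4r+O(1)$ blocks, and the cube has $2^{r-1}$ disjoint edges in each direction. Join $g_i$ to all vertices of every block whose code has a $1$ in coordinate $i$.

Finally, add a vertex adjacent to all others. The resulting graph $G$ has diameter two and $O(\ell)$ vertices.

Its pathwidth is bounded. Indeed, after deleting a bounded number of vertices, only the slots $2,\dots,\ell$ of the cells and their selectors remain. Grouped by slot number, these form layers of bounded size, with edges only within a layer or between consecutive layers.

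**Proposition 5.** *If $T=\infty$, then $\zeta(G)>c$. If $T<\infty$, then $\zeta(G)=c$ and $\operatorname{capt}(G)>T$.*

*Proof.* Call a probe set *legal* if it consists of one vertex from each group and meets every $C_{\pi,e}$. Legal sets correspond exactly to moves of the board game: the probed mode vertex gives the mode, and $v$ is marked when $\hat v$ is probed.

*Claim: a set $S$ of at most $c$ probes that distinguishes the two vertices of every pair is legal.*

The vertices $p_C,p'_C$ are distinguished only by themselves and by the vertices of $C$. So $S$ meets the union of each group with its two pairs. These $c$ unions are disjoint. Hence $S$ has exactly one vertex in each of them and no other vertices. That one vertex must distinguish both pairs, so it belongs to the group. Thus $S$ contains no pair vertex, and it must meet every $C_{\pi,e}$. This proves the claim.

In particular, fewer than $c$ cops always leave some pair undistinguished. The pair vertices form a clique, so the robber can survive on them forever. Thus $\zeta(G)\ge c$.

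Now consider the answers to a legal set. The guards locate a robber on a guard or on the universal vertex, and otherwise identify his block. Every pair is distinguished. So he is located unless he is in $F$ or on a selector. If $\hat v$ is probed, he is also located on $v$ and on $\hat v$. All unmarked vertices of one cell give the same answers.

Suppose $T<\infty$. Replacing each $\hat v$ by $v$ turns the walk of an unlocated robber into a lazy walk in $F$. Legal probes give the cops the board-game information about this walk. They also reveal whether he is in $F$ or on a selector. By Lemma 4(2), $c$ cops win.

For the lower bounds, let $t\le T$ be finite. Call $X\subseteq V(G)$ *$t$-good* if $|X|\ge2$ and $N_G[X]$ contains both the set of all pair vertices and $N_F[R]$, for some $R$ representing a configuration of value at least $t$. Every set containing such an $R$ is $t$-good. So is every set containing a pair, including $V(G)$.

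Let $t<T$, and suppose the candidate set is $(t+1)$-good. An illegal set of at most $c$ probes leaves a class containing a pair. A legal set leaves a $t$-good class by Lemma 4(1). Either way the robber can keep the candidate set $t$-good. So he survives $T$ rounds if $T$ is finite, and any number of rounds if $T=\infty$. ∎

### 3.4 Proof of Theorem 1

Choose $L\in\mathrm E$ that is EXPTIME-hard and cannot be decided in time $O(2^{|y|})$ on input $y$. Padding gives a language in $\mathrm E$ with the first property, the time hierarchy theorem gives one with the second, and we take their disjoint union.

Lemma 3 and Proposition 5 map $y$, in polynomial time, to a graph $G$ with at most $C|y|$ vertices such that $y\in L$ if and only if $\zeta(G)\le c$. Here $C$ and $c$ are constants. This proves part 1 for any $\varepsilon\le1/C$.

For part 2, take the queue game that starts from $0^{\ell-1}\#$, increments this binary counter once per rotation, and has no rule at overflow. Its value is finite and at least $2^{\ell-1}$. Proposition 5 gives a graph with $O(\ell)$ vertices and capture time greater than $2^{\ell-1}$.

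The upper bounds were given in Section 2. Both constructions have bounded pathwidth and diameter two, so they apply to every visibility $k\ge1$. ∎

## 4. Veto systems

For Theorem 2 we need a hard game whose outcome does not change when one player is made much stronger.

Let $\mathbb F=\mathbb F_q$, where $q\ge5$ is prime. A *system* is a finite nonempty set $W$ with labelled arcs $w\xrightarrow{\rho}w'$, where $\rho\in\mathbb F$. Put $Z_0=W$ and
$$Z_{j+1}=\{w:\text{for every }\rho\in\mathbb F\text{ there is }w'\in Z_j\text{ with }w\xrightarrow{\rho}w'\}.$$
The *depth* of the system is $\sup\{j:Z_j\ne\varnothing\}$.

The system is *$s$-stoppable* if there are *veto sets* $B(w)\subseteq\mathbb F$, each of size at most $s$, such that there is no infinite walk
$$w_0\xrightarrow{\rho_1}w_1\xrightarrow{\rho_2}w_2\xrightarrow{\rho_3}\cdots\qquad\text{with }\rho_{j+1}\notin B(w_j)\text{ for all }j.$$

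A *circuit for* a system on bit strings is a Boolean circuit that decides, given $(w,\rho,w')$, whether $w\xrightarrow{\rho}w'$. The label is written in binary, and integers outside $\{0,\dots,q-1\}$ are rejected. The size of a circuit includes its inputs.

**Lemma 6.** *For every $L\in\mathrm{EXPTIME}$ there are a constant $q_0$ and a polynomial $d$ with the following property. Given $x$ and a prime $q$ with $q_0\le q\le2^{|x|}$, one can construct in time $\operatorname{poly}(|x|)$ a circuit for a system that is $d(|x|)$-stoppable if $x\in L$ and has infinite depth if $x\notin L$.*

*Proof.* We use the standard tableau of a one-tape machine for $L$. It runs on a sufficiently long cyclic tape, halts on a blank cell $0$, and repeats its halting configuration.

This gives a fixed alphabet $\{0,\dots,\sigma-1\}$, a fixed local rule $\delta$, an integer $\ell=\operatorname{poly}(|x|)$, and rows $c_t$ indexed by $\mathbb Z/2^\ell$, with
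$$c_{t+1}(u)=\delta\bigl(c_t(u-1),c_t(u),c_t(u+1)\bigr).$$
Name the symbols so that $c_0$ vanishes outside the input cells and so that $c_{2^\ell}(0)=1$ exactly when $x\notin L$. Take $q_0>\max(\sigma,4)$, and extend $\delta$ to a polynomial over $\mathbb F$ of total degree at most $3\sigma$.

Identify $\mathbb Z/2^\ell$ with $\{0,1\}^\ell$, least significant bit first. Adding and subtracting $1$ are then given by the polynomial maps
$$A^+(u)_i=u_i+(1-2u_i)\prod_{j<i}u_j,\qquad A^-(u)_i=u_i+(1-2u_i)\prod_{j<i}(1-u_j).$$

Let $g_0$ be the multilinear extension of $c_0$. It can be evaluated in polynomial time, since $c_0$ has few nonzero entries. To pass from the multilinear extension of one row to that of the next, first apply
$$g(u)\longmapsto\delta\bigl(g(A^-(u)),\,g(u),\,g(A^+(u))\bigr).$$
Then, for $i=1,\dots,\ell$, apply
$$g(u)\longmapsto(1-u_i)\,g(u|_{u_i=0})+u_i\,g(u|_{u_i=1}).$$
The latter operation replaces every positive power of $u_i$ by $u_i$. It preserves the values on $\{0,1\}^\ell$ and does not increase the degree.

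Listing all intermediate polynomials gives $g_0,\dots,g_J$, where $J=(\ell+1)2^\ell$. All have total degree at most $3\sigma\ell^2$, and $g_J(0)=1$ exactly when $x\notin L$. For $j\ge1$ and $u\in\mathbb F^\ell$ we have
$$g_j(u)=\Phi_{j,u}\bigl(g_{j-1}(u^{(0)}),g_{j-1}(u^{(1)}),g_{j-1}(u^{(2)})\bigr),$$
where, given $(j,u)$, the three points can be found and $\Phi_{j,u}$ can be evaluated in polynomial time. The points need not be distinct.

Let $\theta_{j,u}:\mathbb F\to\mathbb F^\ell$ be the curve of degree at most $2$ with $\theta_{j,u}(i)=u^{(i)}$ for $i=0,1,2$. The univariate polynomial $P_{j,u}=g_{j-1}\circ\theta_{j,u}$ has degree at most $d=6\sigma\ell^2$.

A *claim* is a triple $(j,u,y)$ with $0\le j\le J$, $u\in\mathbb F^\ell$ and $y\in\mathbb F$. It is *true* if $g_j(u)=y$. A *state* is a claim together with a polynomial $P$ of degree at most $d$, subject to
$$y=\Phi_{j,u}(P(0),P(1),P(2))\quad\text{if }j\ge1,\qquad\qquad y=g_0(u)\quad\text{if }j=0.$$
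The arcs labelled $\rho$ from this state go to all states whose claim is
$$(j-1,\ \theta_{j,u}(\rho),\ P(\rho))\quad\text{if }j\ge1,\qquad\qquad (J,0,1)\quad\text{if }j=0.$$
Encode states by bit strings of polynomial length. Strings that encode no state have no arcs. The arc relation is decidable in polynomial time, which gives the circuit.

Suppose $x\notin L$. Call a state *honest* if its claim is true and, when $j\geq1$, its polynomial is $P_{j,u}$. Every true claim extends to an honest state. From an honest state, every label leads to a true claim. So every $Z_j$ contains all honest states, and the depth is infinite.

Suppose $x\in L$. At a state with $j\ge1$ and $P\ne P_{j,u}$, veto the at most $d$ roots of $P-P_{j,u}$. Veto nothing elsewhere. Any infinite walk reaches the claim $(J,0,1)$, which is false. A state with a false claim and $j\ge1$ has $P\ne P_{j,u}$, so every label that is not vetoed leads to another false claim. An infinite walk respecting the vetoes would therefore reach a state with $j=0$ and a false claim. No such state exists. ∎

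A system is *linear of size $s$* if $W=\{0,1\}^s$ and there are polynomials $\alpha_i,\beta_i,\kappa,\nu\in\mathbb F[X]$ of degree at most $s$ such that $w\xrightarrow{\rho}w'$ holds exactly when
$$E_{w,\rho,w'}:=\sum_{i=1}^s w_i\alpha_i+\sum_{i=1}^s w'_i\beta_i+\rho\kappa+\nu$$
is the zero polynomial.

**Lemma 7.** *There is an absolute constant $C$ with the following property. Given a circuit of size $z$ for a system, and $s\ge Cz$, one can construct in time $\operatorname{poly}(s)$ a linear system of size $s$ with the same depth. It is $s$-stoppable if the original system is.*

*Proof.* Convert the circuit to NAND gates. For bits $u,v,y$, we have $y=\operatorname{NAND}(u,v)$ exactly when
$$u+v+2y-e=2$$
for some bit $e$. This remains true in $\mathbb F$, since $q\ge5$.

A word of the new system has a bit for each wire and an extra bit $e$ for each gate. Pad it to length $s$ with unconstrained bits. Write $\operatorname{old}(w)$, $\operatorname{lab}(w)$ and $\operatorname{new}(w)$ for the three input blocks of the circuit recorded in $w$. Declare $w\xrightarrow{\rho}w'$ when $w'$ satisfies all gate equations, its output bit is $1$, and
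$$\operatorname{old}(w')=\operatorname{new}(w),\qquad\sum_{i\geq 0}2^i\operatorname{lab}(w')_i=\rho.$$
These are $O(z)$ affine equations over $\mathbb F$. Multiplying them by distinct powers of $X$ and adding gives the required form.

The map $\operatorname{new}$ is surjective and sends arcs to arcs with the same label. Every original arc leaving $\operatorname{new}(w)$ lifts to an arc leaving $w$. By induction, $w\in Z_j$ if and only if $\operatorname{new}(w)\in Z_j$, so the depths agree. Veto sets pull back along $\operatorname{new}$. ∎

## 5. From veto systems to graphs

Fix a linear system of size $s\ge2$. In the graph below, the robber spells out a sequence of words in view of the cops. His position also holds hidden field elements, at which the polynomials $E_{w,\rho,w'}$ are evaluated. He must keep renewing these elements, or an exhaustive search will find them. If he spells an invalid transition, he can continue only when the evaluation point is one of at most $s$ roots, all known to the cops.

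### 5.1 The construction

**The digraph $D$.** Its vertices, called *stations*, are the tuples
$$(i,a,\lambda;\ r,h,r',h'),\qquad 0\le i\le s,\quad a\in\{0,1\},\quad\lambda,r,h,r',h'\in\mathbb F.$$
The *level* $i$, the *bit* $a$ and the *label* $\lambda$ form the *public part* of the station. Its *seeds* are $r$ and $r'$. For $1\le i\le s$ and all values of the other variables, there are arcs
$$(i-1,a,\lambda;\ r,h,r',h')\ \to\ \bigl(i,a',\mu;\ r,\ h+a'\beta_i(r),\ r',\ h'+a'\alpha_i(r')\bigr),$$
$$(s,a,\lambda;\ r,0,r',h')\ \to\ \bigl(0,0,\mu;\ r',\ h'+\mu\kappa(r')+\nu(r'),\ r'',\ 0\bigr).$$
So a station of level $s$ has outgoing arcs exactly when $h=0$. There are $(4s+2)q^6$ arcs.

A *pass* of a directed walk is a run of $s+1$ stations of levels $0,\dots,s$, entered from level $s$. Its *label* is the label of its first station. Its *word* consists of the bits of its other $s$ stations. Its seeds do not change.

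Suppose a pass with word $w$ is followed by a pass with label $\rho$, word $w'$ and first seed $r$. By the definition of the arcs, the last station of the second pass has
$$h=E_{w,\rho,w'}(r).\tag{1}$$

**The graph $H$.** Put $\Lambda=4s+4$. Replace each arc of $D$ by an undirected path of length $\Lambda$, called a *corridor*. Number its vertices $0,\dots,\Lambda$ from tail to head. Define $2q$ subsets of $V(H)$, called *traps*.

- For $r\in\mathbb F$, the *seed trap* $S_r$ consists of the stations having $r$ as a seed and the interior vertices of all corridors incident with them.
- For $\mu\in\mathbb F$, the *gate* $T_\mu$ consists of the vertices numbered $1,\dots,\Lambda-2$ in all corridors whose head has label $\mu$.

The two ends of a corridor share a seed. Hence every closed neighbourhood $N_H[v]$ is contained in a single seed trap, and every vertex lies in at most four traps.

**The graph $G$.** Put $b=\lceil\log_2(|V(H)|+1)\rceil$. Assign distinct nonzero $b$-bit codes to the vertices of $H$, and separately to the possible public parts. Add the following vertices to $H$.

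- For each trap, add $b$ *detectors*. The $i$th is joined to the vertices of that trap whose code has $i$th bit $1$.
- Add $b$ *readers*. The $i$th is joined to the stations whose public part has a code with $i$th bit $1$.
- Give the detectors distinct nonzero $b$-bit codes, and add $b$ *guards*. The $i$th is joined to the detectors whose code has $i$th bit $1$. There are enough codes, because $2^b>q^6$ implies $2qb<2^b$.
- Add an *apex* adjacent to all other vertices.

The graph $G$ has diameter two, and
$$|V(G)|=\Theta(s^2q^6),\qquad |E(G)|=O(b\,s^2q^6).\tag{2}$$

### 5.2 The cops' strategy

**Lemma 8.** *If the system is $s$-stoppable, then $\zeta(G)\le3b+1$.*

*Proof.* In every round the cops probe the apex, the readers, the guards, and the detectors of one trap. We call that trap *armed*.

A robber outside $H$ is located at once: either his vertex is probed, or the guards identify his detector. A robber in the armed trap is located by its detectors. In all other cases, the readers reveal whether he is at a station and, if so, its public part.

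Suppose he is never located, so that he stays in $H$. Let $v_1,v_2,\dots$ be the stations he visits, with consecutive repetitions deleted. Consecutive terms are the ends of a corridor and so have different levels. Hence the cops recognize each arrival at a new term $v_j$.

In odd rounds the cops arm the seed traps cyclically. If the sequence $(v_j)$ were finite or empty, the robber would eventually stay in one seed trap forever and be located. So the sequence is infinite.

In even rounds the cops cycle through a list of traps. When the robber arrives at $v_j$, they replace the list by the following one.

1. The list contains $T_\lambda$, where $\lambda$ is the label of $v_j$.
2. If the public parts of $v_1,\dots,v_j$ end with a complete pass with word $w'$, it contains $T_\mu$ for each $\mu\in B(w')$.
3. Suppose they end with two complete passes, with words $w,w'$, the second having label $\rho$. If $E_{w,\rho,w'}\ne0$, the list contains $S_r$ for each root $r$ of this polynomial.

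The list has at most $2s+1$ members. To reach $v_{j+1}$, the robber must spend at least $\Lambda-2=4s+2$ consecutive rounds on the vertices $1,\dots,\Lambda-2$ of the corridor he crosses. Every listed trap is armed during these rounds. So these vertices are not contained in a listed trap.

By item 1, he cannot cross backwards a corridor whose head is $v_j$. Hence $v_1,v_2,\dots$ is a directed walk in $D$. After an initial segment it splits into passes.

Consider consecutive passes with words $w,w'$, the second having label $\rho$ and first seed $r$. The walk continues after them, so (1) gives $E_{w,\rho,w'}(r)=0$. The interior of the next corridor lies in $S_r$. By item 3, $E_{w,\rho,w'}$ must therefore be the zero polynomial, that is, $w\xrightarrow{\rho}w'$. By item 2, applied at the end of the first of these passes, $\rho\notin B(w)$.

The words of the passes thus form an infinite walk respecting all vetoes, a contradiction. ∎

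### 5.3 The robber's strategy

**Lemma 9.** *Let $c,m,N\geq1$ be integers with $q\ge25\,cm(s+1)^2$. If the system has depth at least $N$, then $c$ cops cannot force a win on $G^{1/m}$ within $N$ rounds.*

*Proof.* Fix a cop strategy, extended arbitrarily to all answer sequences. We first construct a sequence of answers. We then find two robber walks that produce it and are at different vertices in every round.

**Default answers.** Associate a set $\tau(p)\subseteq V(H)$ with each $p\in V(G)$. For a detector, it is its trap. For $p\in V(H)$, it is a fixed seed trap containing $N_H[p]$. For all other vertices, it is empty.

For $v\in V(H)\setminus\tau(p)$, we have $\operatorname{dist}_G(p,v)=2$, except in two cases where the distance is $1$: $p$ is the apex, or $p$ is a reader adjacent to $v$. So this distance depends only on $p$, on whether $v$ is a station, and, if it is, on its public part.

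The *anchors* of a vertex of $G^{1/m}$ are the vertex itself if it belongs to $G$, and otherwise the two ends of the edge it subdivides. A probe *touches* the traps $\tau(p')$ associated with its anchors $p'$. Each probe touches at most two traps.

Let $y$ lie on a subdivided corridor, and suppose that no anchor of $y$ lies in a trap touched by the probe $p$. Then $p$ and $y$ have no common anchor, so
$$\operatorname{dist}_{G^{1/m}}(p,y)=\min_{p',y'}\bigl(|pp'|+m\operatorname{dist}_G(p',y')+|y'y|\bigr).$$
Here $p',y'$ range over the anchors of $p,y$, and $|pp'|,|y'y|$ are measured along the subdivided edges.

By the above, this number depends only on $p$, the distance of $y$ from the tail along its corridor, and the public part of any station that is an anchor of $y$. Call it the *default answer*. It does not depend on the seeds.

**Choosing the public parts.** The robber will traverse corridors forward at full speed, for $N$ passes. Each corridor takes $\Lambda m$ rounds, in which his distances from its tail are $1,\dots,\Lambda m$. We count these rounds as part of the pass containing the head. Call the first $(\Lambda-1)m$ of them *early* and the others *late*. We use two facts.

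- In early rounds the head is not an anchor of his position. So the default answers do not depend on the head.
- In late rounds his anchors are numbered $\Lambda-1$ or $\Lambda$. So they lie in no gate.

Choose $w_0\in Z_N$, and give the initial station the public part $(s,0,0)$. Treat the corridors in order, as follows.

Give the default answers during the early rounds. The cops touch at most $2c\Lambda m<q$ gates in these rounds. Choose the label $\mu$ of the head so that $T_\mu$ is not among them.

If the head is the first station of pass $j$, put $\rho_j=\mu$ and choose $w_j\in Z_{N-j}$ with $w_{j-1}\xrightarrow{\rho_j}w_j$. This word supplies the bits of the remaining stations of the pass. In every case the public part of the head is now fixed. Give the default answers during the late rounds.

This determines all probes and answers for $N$ passes, without any choice of seeds.

**Choosing the seeds.** For $j=-1,0,\dots,N$, choose $r_j$ so that $S_{r_j}$ is not touched during any of the passes $j,j+1,j+2$ that exist. The number of excluded values is at most
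$$2c\cdot3(s+1)\Lambda m=24\,cm(s+1)^2\le q-2.$$
So there are at least two choices for each $r_j$. Start at the station
$$\Bigl(s,0,0;\ r_{-1},\ 0,\ r_0,\ \sum_i (w_0)_i\,\alpha_i(r_0)\Bigr)$$
and follow the chosen public parts, using the seeds $(r_{j-1},r_j)$ in pass $j$. As in (1), pass $j$ ends with $h=E_{w_{j-1},\rho_j,w_j}(r_{j-1})=0$. So this is a directed walk in $D$.

During pass $j$, the only seed traps that can contain the robber's anchors are $S_{r_{j-2}}$, $S_{r_{j-1}}$ and $S_{r_j}$. None is touched during that pass. On each corridor, the only gate that can contain his anchors is that of the head's label. This happens only in early rounds, when that gate is not touched. Hence all the default answers are the true answers for this walk.

Finally, take two admissible seed sequences that differ at every index. The resulting walks give the same answers. At every stage they use corridors with different heads, so they are at different vertices in every round. Thus the cops do not win during these $N$ passes. ∎

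### 5.4 Proof of Theorem 2

Given a large $s$, choose a prime $q\in[s^{20},2s^{20}]$. It can be found in time $\operatorname{poly}(s)$. For a linear system of size $s$ over $\mathbb F_q$, construct $G$ and put
$$m=6b+4,\qquad G'=G^{1/m},\qquad c^*=\left\lfloor\frac{q}{25m(s+1)^2}\right\rfloor.$$
The graph $G'$ is bipartite, because $m$ is even.

We have $b=O(\log s)$. By (2), both $G$ and $G'$ have order $s^{122+o(1)}$, whereas $c^*=s^{18-o(1)}$. Since $18/122>1/7$, we have $c^*\ge n^{1/7}$ for both graphs when $s$ is large. We now have two implications.

- **(I)** If the system is $s$-stoppable, then $\zeta(G)\le3b+1\le4\log_2|V(G)|$ by Lemma 8, and $\zeta(G')=1$ by Theorem B.
- **(II)** If the system has depth at least $N$, then $c^*$ cops cannot force a win within $N$ rounds on either graph. This is Lemma 9, applied with subdivision lengths $1$ and $m$.

Let $L\in\mathrm{EXPTIME}$. Lemmas 6 and 7 give a polynomial $s=s(|x|)\ge|x|$ that works for every prime $q$ with $q_0\le q\le2^{|x|}$. This range includes our choice of $q$ for all but finitely many $x$.

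We thus obtain, in polynomial time, a linear system that is $s$-stoppable if $x\in L$ and has infinite depth if $x\notin L$. In the first case (I) applies. In the second, (II) shows that both graphs have localization number greater than $c^*$. The graph $G'$ proves part 1, with membership in EXPTIME from Section 2. The graph $G$ has diameter two, so it proves part 2 for every $k\geq1$.

For part 3, take the system on $\{0,\dots,2^\ell-1\}$ with arcs $z\xrightarrow{\rho}z+1$ for all $\rho$ and all $z<2^\ell-1$. It has depth $2^\ell-1$ and is stoppable with empty veto sets. It has a circuit of size $O(\ell+\log q)$. So for large $\ell$, Lemma 7 applies with $s$ a constant multiple of $\ell$ and $q$ as above.

The graph $G'$ then has order $n=\ell^{122+o(1)}$. By (I), $\zeta(G')=1$. By (II), even $n^{1/7}$ cops need at least $2^\ell\ge2^{n^{1/123}}$ rounds when $\ell$ is large. ∎

## 6. Remaining questions

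The constants above have not been optimized. Three questions remain open.

1. Can a single cop require $2^{\Omega(n)}$ rounds?
2. For a fixed visibility $k$, what is the least number of cops for which the game is EXPTIME-complete?
3. Is the game EXPTIME-complete on planar graphs, or on graphs of bounded degree?
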